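\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{{\mathbb C}}
\newcommand\TT{{\mathbb T}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\OOO{{\mathcal O}}
\newcommand\CCC{{\mathcal C}}
\newcommand\SSS{{\mathcal S}}
\newcommand\VVV{{\mathcal V}}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\ord{\operatorname{ord}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Aut{\operatorname{Aut}}
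\newcommand\Proj{\operatorname{Proj}}
\newcommand\Spec{\operatorname{Spec}}
\renewcommand\div{\operatorname{div}}
\newcommand\bangle[1]{\langle #1 \rangle}

\begin{document}

\title{On canonical Fano arrangement threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all canonical Fano honestly special arrangement threefolds, with no assumption on the Picard number, the number of critical lines or the isotropy orders. They form $335$ families, and none of them is terminal. More generally, for a canonical Fano variety with a $\CC^*$-action and maximal orbit quotient $\PP_c$, we show that the critical divisor has degree at most $2c+2$, and we determine all such varieties for the degrees $2c+1$ and $2c+2$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the classification of complex Fano threefolds with a torus action and at most canonical singularities. The toric ones were classified by Kasprzyk~\cite{Ka}. For actions of a two-dimensional torus, the $\QQ$-factorial ones of Picard number one are known in the terminal case~\cite{BHHN} and in the Gorenstein case~\cite{BH}.

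For a threefold $X$ with a $\CC^*$-action, the basic invariant is the \emph{maximal orbit quotient} $X \dashrightarrow Y$ of~\cite{HHW}, a rational map onto a surface. A curve in $Y$ is \emph{critical} if above it there lie several prime divisors, or one with non-trivial generic isotropy group. If $Y=\PP_2$ and all critical curves are lines, then $X$ is an \emph{arrangement threefold}. It is \emph{general} if the lines are in general position, and \emph{honestly special} if no torus action makes $X$ a general arrangement variety. Among the general ones, canonical Fano intrinsic quadrics were treated in~\cite{HW18,Hi}. Allowing arbitrary critical curves in $\PP_2$, Ghirlanda~\cite{Gh} settled the $\QQ$-factorial Gorenstein case of Picard number one.

The honestly special case was opened by Hische and Wrobel. In~\cite[Thm.~1.1]{HW} they give a list of $40$ entries for the canonical Fano threefolds satisfying three further hypotheses: the Picard number is at most two, there are five critical lines, and the finite generic isotropy groups of divisors have order at most two. We remove all three hypotheses and also decide when two of the threefolds are isomorphic. Even within the range of~\cite{HW}, we find $14$ families that are absent from that list; see Remark~\ref{rem:compare}.

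We state the results in terms of Cox rings, which determine Fano varieties up to isomorphism. A \emph{labelled divisor} $\CCC$ on $\PP_c$ consists of distinct prime divisors $C_i=V(f_i)$ of degrees $e_i$, where $i=1,\ldots,r$, a number $m\in\{0,1\}$ and a label for each $C_i$. The label declares $C_i$ to be \emph{simple} or \emph{split} and assigns to it two positive integers, the \emph{exponent} $l_i$ and the \emph{width} $w_i$. We require $l_i\ge 2$ if $C_i$ is simple, and $w_i=1$ if $l_i\ge 2$. Set $N:=\sum e_i$ and $w:=\sum w_ie_i$, and define
$$
R(\CCC) \ := \ \CC[y_0,\ldots,y_c,T_i,U_i,S] \, / \, \bangle{f_i(y)-T_i^{l_i}U_i;\ i=1,\ldots,r},
$$
where $U_i$ is to be read as $1$ for simple $C_i$, and $S$ as $1$ for $m=0$. The grading group $K(\CCC)$ is generated by $h=\deg(y_0)=\ldots=\deg(y_c)$ and the degrees of the other variables, subject to the relations
\begin{equation}\label{eq:grading}
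l_i\deg(T_i)+\deg(U_i)=e_ih,
\qquad
\sum_{i=1}^r w_i\deg(T_i)=(w-c-1)h+\deg(S).
\end{equation}
If $c=2$ and all $C_i$ are lines, we speak of a \emph{labelled arrangement}. Two of these belong to the same \emph{family} if they share the number $m$ and some bijection of their lines preserves labels and concurrency in both directions.

\begin{theorem}\label{thm:main}
The canonical Fano honestly special arrangement threefolds are precisely the Fano threefolds $X(\CCC)$ with divisor class group $K(\CCC)$ and Cox ring $R(\CCC)$, where $\CCC$ runs through the labelled arrangements with the following properties.
\begin{enumerate}
\item[(i)] The labels are as in one row of the table below, where $s$ is the number of split lines. All widths equal one, except that in No.~10 exactly one split line has width two.
\item[(ii)] Some point lies on at least three of the $N$ lines, and no point lies on $N-1$ or more of them.
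\item[(iii)] Of the three lines through a triple point, all have exponent at most two, or two have exponent one, or two are simple of exponent two. Of the four lines through a quadruple point, at most two are simple.
\end{enumerate}
{\small
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c|c|c}
\text{No.} & N & \text{simple exp.} & s & \text{split exp.} & m & (-K_X)^3 & \text{families}\\
\hline
1 & 5 & \text{none} & 5 & \le 2 & 0 & [5/2,\,45/2] & 24\\
2 & 5 & 2 & 4 & \le 2 & 0 & [8/3,\,50/3] & 35\\
3 & 5 & 2,2 & 3 & \le 2 & 0 & [3,\,12] & 34\\
4 & 5 & 2,2,2 & 2 & \le 3 & 0 & [1,\,9] & 31\\
5 & 5 & 2,2,3 & 2 & \le 2 & 0 & [4/3,\,16/3] & 16\\
6 & 5 & 2,2,2,3 & 1 & \le 5 & 0 & [1/6,\,25/6] & 20\\
7 & 5 & 2,2,2,4 & 1 & \le 3 & 0 & [1/4,\,9/4] & 12\\
8 & 5 & 2,2,3,3 & 1 & \le 2 & 0 & [1/3,\,4/3] & 4\\
9 & 5 & \text{all } 2 & 0,\ldots,5 & 1 & 1 & [2,\,22] & 24\\
10 & 5 & \text{all } 2 & 1,\ldots,5 & 1 & 0 & [2,\,18] & 35\\
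11 & 6 & \text{all } 2 & 1,\ldots,6 & 1 & 0 & [1/2,\,18] & 100
\end{array}
$$
}%
Two such threefolds $X(\CCC)$ and $X(\CCC')$ are isomorphic as varieties if and only if $m=m'$ and an automorphism of $\PP_2$ carries the labelled lines of $\CCC$ to those of $\CCC'$. Altogether there are $335$ families.
\end{theorem}

\begin{corollary}\label{cor:bounds}
A canonical Fano honestly special arrangement threefold $X$ has at most six critical lines, the finite generic isotropy groups of its prime divisors have order at most five, and
$$
\rk\Cl(X)\le 6, \qquad \tfrac16 \le (-K_X)^3\le \tfrac{45}{2}.
$$
Each of these bounds is attained. Moreover, $X$ is never terminal.
\end{corollary}

We derive Theorem~\ref{thm:main} from a result valid in every dimension and for arbitrary critical hypersurfaces. For a labelled divisor $\CCC$ set
$$
\Delta:=\sum_{i=1}^r\Bigl(1-\frac1{l_i}\Bigr)C_i,
\qquad
\kappa:=\sum_{C_i \text{ split}} w_ie_i,
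\qquad
\sigma:=\sum_{C_i\text{ simple}}\frac{e_i}{l_i},
$$
and write $a_\Delta(E)$ for the log discrepancy of $(\PP_c,\Delta)$ along a prime divisor $E$ over~$\PP_c$.

\begin{theorem}\label{thm:general}
Let $c\ge2$. Consider the canonical Fano varieties with an effective $\CC^*$-action and maximal orbit quotient $\PP_c$, and let $N$ be the sum of the degrees of the critical prime divisors. Then $N\le 2c+2$ holds, and $N\le 2c$ holds in the terminal case. Both bounds are sharp. The varieties with $N\ge 2c+1$ are precisely the Fano varieties $X(\CCC)$ with $K(\CCC)$-graded Cox ring $R(\CCC)$, where $\CCC$ is of one of the types
\begin{enumerate}
\item[(a)] $m=0$, $w=N=2c+1$, $\sigma<c$, and $\xi:=\kappa/(c-\sigma)$ satisfies $l_i\le\xi$ for simple $C_i$ and $l_i<\xi$ for split $C_i$;
\item[(b)] $m=1$, $w=N=2c+1$, all simple exponents equal two, all split exponents equal one, and $\xi:=2$;
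\item[(c)] $m=0$, $w=2c+2$, $N\ge 2c+1$, $\kappa>0$, all simple exponents equal two, all split exponents equal one, and $\xi:=2$;
\end{enumerate}
and every prime divisor $E$ over $\PP_c$ satisfies
\begin{equation}\label{eq:star}
a_\Delta(E)\ \ge\ \frac{1}{\lambda(E)},
\qquad
\lambda(E):=\min\bigl(\{\xi\}\cup\{l_i;\ C_i \text{ split},\ \ord_E(C_i)>0\}\bigr).
\end{equation}
\end{theorem}

This also yields the canonical Fano general arrangement threefolds with at least five critical lines, which form $51$ further families. We do not classify those with four critical lines in general position. No computer calculation enters the proofs.

The article is organized as follows. In Section~\ref{sec:2} we encode a Fano variety with maximal orbit quotient $\PP_c$ by a convex family of divisors on $\PP_c$, and Section~\ref{sec:3} contains the proofs. This part adapts known ideas: the divisorial polytopes of Ilten and S\"u{\ss}~\cite{IS11,IS17}, and the descriptions of invariant divisors and discrepancies in~\cite{Ti,PS,LS}. The resulting discrepancy formula is a dual form of the anticanonical complex of~\cite{BHHN,HW18}. In Section~\ref{sec:4} we prove Theorem~\ref{thm:general}. The bound on $N$ has a predecessor for surfaces in~\cite[Prop.~9.18]{HHS}. The main new steps are the normal form in Proposition~\ref{prop:normal} and the criterion in Proposition~\ref{prop:crit}. Section~\ref{sec:5} characterizes the honestly special threefolds and their isomorphisms, and Section~\ref{sec:6} completes the classification.

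\tableofcontents

\section{Fano varieties and their slope systems}\label{sec:2}

In this section we translate the Fano property and the discrepancies into statements on convex functions of one variable. We fix $\TT:=\CC^*$ and $Y:=\PP_c$ with $c\ge 2$. Log discrepancies of a variety $X$ are denoted by $a_X$. For any real divisor $\Gamma$ on $Y$ and any prime divisor $E$ over $Y$ we set $a_\Gamma(E):=a_Y(E)-\ord_E(\Gamma)$.

Let $X$ be a normal projective variety with an effective $\TT$-action and $\CC(X)^\TT=\CC(Y)$. Choose a rational function $t$ of weight one, so that $\CC(X)=\CC(Y)(t)$. An invariant divisorial valuation is determined by its value on $t$ and its restriction to $\CC(Y)$, which is trivial or a multiple of a divisorial valuation. Hence the invariant prime divisors over $X$ are given by
$$
v_\pm\Bigl(\sum g_jt^j\Bigr)=\min_{g_j\ne0}(\pm j),
\qquad
v_{E,d/l}\Bigl(\sum g_jt^j\Bigr)=\min_{j}\bigl(l\ord_E(g_j)+dj\bigr),
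$$
where $g_j\in\CC(Y)$ and $E$ is a prime divisor over $Y$; compare~\cite{Ti,PS}. The \emph{slope} $d/l\in\QQ$ is always written in lowest terms with $l>0$. The divisors $v_\pm$ are fixed pointwise, and $v_{E,d/l}$ has generic isotropy group of order $l$.

Let $X_0\subseteq X$ be the set of points with finite isotropy group. Following~\cite[Def.~3.12]{HHW}, the map $X\dashrightarrow Y$ is a \emph{maximal orbit quotient} if it has a surjective representative $W\to V$, where $W\subseteq X_0$ and $V\subseteq Y$ are open with complements of codimension at least two, with the following property. There are finitely many prime divisors $C_i\subseteq Y$ whose preimages are unions of prime divisors $D_{ij}$, these include all prime divisors of $X_0$ with non-trivial generic isotropy, and $W\to V$ becomes a geometric quotient whenever one deletes all but one $D_{ij}$ for each $i$. In this case, every invariant prime divisor of $X$ other than $v_\pm$ is a $v_{C,\mu}$ with a prime divisor $C\subseteq Y$, and every $C$ occurs. So $X$ defines data of the following kind.

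\begin{definition}
A \emph{slope system} $\SSS$ consists of a subset $\SSS_\infty\subseteq\{v_+,v_-\}$ and a non-empty finite set $\SSS_C\subseteq\QQ$ for each prime divisor $C\subseteq Y$, equal to $\{0\}$ for almost all $C$. We call $C$ \emph{critical} unless $\SSS_C$ consists of a single integer. We say that $\SSS$ is the \emph{slope system of $X$} if the invariant prime divisors of $X$ are the members of $\SSS_\infty$ and the $v_{C,\mu}$ with $\mu\in\SSS_C$.
\end{definition}

\begin{remark}\label{rem:shift}
Replacing $t$ with $gt$, where $g\in\CC(Y)^*$, translates each $\SSS_C$ by $\ord_C(g)$. This realizes any translation by integers $n_C$, almost all zero, with $\sum n_C\deg(C)=0$. Inverting the action and $t$ changes the signs of all slopes and exchanges $v_+$ and $v_-$.
\end{remark}

\begin{construction}
For a slope system $\SSS$ and $u\in\RR$ set
$$
\beta_{d/l}(u):=1-\frac{1+du}{l},
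\qquad
b_C(u):=\max_{\mu\in\SSS_C}\beta_\mu(u),
$$
$$
B(u):=\sum_C b_C(u)\,C,
\qquad
\delta(u):=c+1-\deg B(u).
$$
The function $\delta$ is concave and piecewise linear. Let $I\subseteq\RR$ be the interval defined by $\delta(u)\ge0$ and by $1\pm u\ge0$ for each $v_\pm\in\SSS_\infty$. We call $\SSS$ \emph{ample} if the following hold.
\begin{enumerate}
\item[(F1)] $I$ is bounded, and its interior is non-empty with $\delta>0$ on it.
\item[(F2)] For all $C$ and $\mu\in\SSS_C$, we have $b_C=\beta_\mu$ on a non-empty open subinterval of~$I$.
\item[(F3)] For each $v_\pm\in\SSS_\infty$, we have $\delta(\mp1)>0$.
\end{enumerate}
\end{construction}

\begin{proposition}\label{prop:fano}
The slope system of a Fano variety with maximal orbit quotient $Y$ is ample. Conversely, every ample slope system belongs to such a Fano variety, which is unique up to equivariant isomorphism.
\end{proposition}

\begin{proposition}\label{prop:disc}
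For a Fano variety $X$ with maximal orbit quotient $Y$ we have
$$
a_X(v_\pm)=\max_{u\in I}(\mp u),
\qquad
a_X(v_{E,d/l})=\max_{u\in I}\bigl(l\,a_{B(u)}(E)-du\bigr),
$$
and $X$ is canonical if and only if all these numbers are at least one. Moreover,
$$
(-K_X)^{c+1}=(c+1)\int_I\delta(u)^c\,du .
$$
\end{proposition}

\begin{example}\label{ex:run}
Consider the lines $C_1,\ldots,C_5\subseteq\PP_2$ defined by $y_0$, $y_1$, $y_2$, $y_0+y_1$ and $y_0+y_2$. Take $\SSS_C=\{1/2\}$ for the first three, $\SSS_C=\{-1,-1/2\}$ for the last two, $\SSS_C=\{0\}$ for all other curves, and $\SSS_\infty=\emptyset$. Then $\delta(u)=\frac12\min(1+u,3-u)$ and $I=[-1,3]$. The functions $b_{C_4}$ and $b_{C_5}$ break at $u=1$. So $\SSS$ is ample and defines a Fano threefold of anticanonical degree four.
\end{example}

\section{Proofs to Section~\ref{sec:2}}\label{sec:3}

Both propositions rest on a description of the anticanonical ring. Let $\Omega$ be the standard nowhere vanishing section of $\OOO_Y(K_Y)\otimes\OOO_Y(c+1)$ and set $\omega:=\Omega\wedge dt/t$. For $n>0$, the non-zero semi-invariant rational $n$-anticanonical forms of the field $\CC(Y)(t)$ are the
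$$
\eta=f\,t^j\,\omega^{-n},
$$
where $f\in\CC(y_0,\ldots,y_c)$ is non-zero and homogeneous of degree $n(c+1)$. We call $(u,\Gamma):=(j/n,\,\div(f)/n)$ the \emph{type} of $\eta$. Every pair of a rational number and a $\QQ$-divisor of degree $c+1$ is the type of a form for all sufficiently divisible $n$.

\begin{lemma}\label{lem:order}
Let $\eta$ be of type $(u,\Gamma)$. Then its order along $v_\pm$ is $n(1\pm u)$, and its order along $v_{E,d/l}$ is $n(1-l\,a_\Gamma(E)+du)$. In particular, $\eta$ has no pole along the divisors listed by a slope system if and only if $u\in I$ and $\Gamma\ge B(u)$.
\end{lemma}

\begin{proof}
Take local coordinates $z_1,\ldots,z_c$ at a general point of $E$ with $E=V(z_1)$. Up to a unit, $\eta$ equals
$$
z_1^{-n a_\Gamma(E)}\,t^j\,\Bigl(\frac{dz_1}{z_1}\wedge dz_2\wedge\ldots\wedge dz_c\wedge\frac{dt}{t}\Bigr)^{-n}.
$$
The divisors $v_\pm$ and $v_{E,d/l}$ are toric with respect to $(z_1,t)$, so the form in brackets has a simple pole along each of them. This gives the orders. For a prime divisor $C\subseteq Y$, the order along $v_{C,d/l}$ can be rewritten as $nl(\ord_C(\Gamma)-\beta_{d/l}(u))$. Since $\Gamma\ge B(u)$ implies $\delta(u)\ge0$, the last claim follows.
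\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disc}]
The space $H^0(X,-nK_X)$ is spanned by semi-invariant forms, and these have invariant divisors. By Lemma~\ref{lem:order}, it is therefore spanned by the forms of type $(u,\Gamma)$ with $u\in I$ and $\Gamma\ge B(u)$. Its part of weight $j$ is the space of homogeneous polynomials of a degree differing from $n\delta(j/n)$ by a bounded amount. Summing over $j\in nI$ gives the formula for $(-K_X)^{c+1}$.

Let $nK_X$ be Cartier, let $\eta$ be a section of $-nK_X$ with zero divisor $D_\eta$, and let $v$ be a prime divisor over $X$. The ramification formula gives
$$
1-\tfrac1n\ord_v(\eta)\ =\ a_X(v)-\tfrac1n v(D_\eta)\ \le\ a_X(v).
$$
If $-nK_X$ is base point free, then equality holds for some semi-invariant $\eta$. For $v=v_\pm$, the left hand side is $\mp u$. For $v=v_{E,d/l}$, it is $l\,a_\Gamma(E)-du\le l\,a_{B(u)}(E)-du$. Given any rational $u\in I$, the last estimate is an equality for $\Gamma=B(u)+\delta(u)H$ with a general hyperplane $H$. As the rational points are dense in $I$, the formulae for $a_X$ follow. Finally, canonicity can be tested on an equivariant resolution, whose exceptional divisors are invariant.
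\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fano}]
Let $X$ be Fano. By Proposition~\ref{prop:disc}, the interval $I$ is bounded and $\int_I\delta^c>0$. With concavity of $\delta$, this gives~(F1). Embed $X$ by a semi-invariant basis of some $H^0(X,-nK_X)$. For $\mu\in\SSS_C$, the torus acts non-trivially on $v_{C,\mu}$, so two basis elements of different weights have order zero along it. Thus $b_C=\beta_\mu$ holds at two points of $I$ and, by convexity, between them. This is~(F2). Along $v_\pm\in\SSS_\infty$, at least two basis elements have order zero. Both have $u=\mp1$, and their divisors $\Gamma\ge B(\mp1)$ differ. This gives~(F3). Uniqueness holds because the slope system determines the anticanonical ring.

Now let $\SSS$ be ample. Let $\VVV$ consist of the valuations listed by $\SSS$ and those defined by the maximal ideals of $\CC(Y)[t^{\pm1}]$. The latter are not invariant, and semi-invariant forms have order zero along them. Up to finitely many members, $\VVV$ is the set of prime divisors of $Y\times\TT$. For $n\ge0$, let $R_n$ be the space of rational $n$-anticanonical forms without poles along $\VVV$. For $n>0$, it is spanned by the forms described in Lemma~\ref{lem:order}, and boundedness of $I$ implies $R_0=\CC$.

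Let $g_1,\ldots,g_p$ be equations for the $C$ with $\SSS_C\ne\{0\}$. Then $R:=\bigoplus R_n$ is spanned by the elements $y^\alpha g_1^{\nu_1}\cdots g_p^{\nu_p}t^j\omega^{-n}$ whose exponents are the lattice points of a rational polyhedral cone. So $R$ is finitely generated, and $X:=\Proj R$ is a projective $\TT$-variety. By~(F1), for large $n$ two consecutive weight spaces of $R_n$ are spaces of polynomials of positive degree. Hence $\CC(X)=\CC(Y)(t)$.

We claim that the prime divisors of $X$ are exactly the members of $\VVV$. For $0\ne\eta\in R_n$ with $n>0$, the affine chart $X_\eta$ satisfies
$$
\OOO(X_\eta)\ =\ \bigcap_{v\in\VVV,\ \ord_v(\eta)=0}\OOO_v,
$$
since multiplication by a high power of $\eta$ removes the finitely many poles along the other members of $\VVV$. So $X$ is normal. A family of discrete valuation rings defining a Krull ring contains all its localizations at primes of height one~\cite[Thm.~12.3]{Ma}. Thus every prime divisor of $X$ belongs to $\VVV$.

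Conversely, let $Z\subsetneq X$ be the centre of some $v\in\VVV$. We have to show $\dim(Z)\ge c$. If $\eta,\eta'\in R_n$ have order zero along $v$, then the residue of $\eta'/\eta$ lies in $\CC(Z)$. For $v=v_{C,\mu}$, take a rational $u$ in the interval provided by~(F2). The forms of type $(u,B(u)+M)$, with $M\ge0$ not containing $C$, have order zero along $v$. Because of $\delta(u)>0$, the residues of their quotients generate $\CC(C)$. Using a second value of $u$, we find in $\CC(Z)$ a non-zero element of non-zero weight, which is transcendental over $\CC(C)$. For $v=v_\pm$, the forms with $u=\mp1$ give $\CC(Y)\subseteq\CC(Z)$ by~(F3). For non-invariant $v$, any rational interior point $u$ of $I$ does the same. This proves the claim.

Choose $n$ such that $R_n$ generates $\bigoplus_k R_{kn}$. By the claim, each $0\ne\eta\in R_n$ trivializes $\OOO_X(-nK_X)$ on $X_\eta$. Hence this sheaf is the ample invertible sheaf $\OOO_X(n)$, and $X$ is Fano with slope system $\SSS$.

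It remains to see that $X\dashrightarrow Y$ is a maximal orbit quotient. Each of the finitely many divisors $D=\sum\mu_CC$ with $\mu_C\in\SSS_C$ defines a Seifert bundle
$$
X_D:=\Spec_Y\bigoplus_{j\in\ZZ}\OOO_Y(\lfloor jD\rfloor)\,t^j\ \to\ Y,
$$
which is a geometric quotient with finite isotropy groups~\cite{Ko}. All prime divisors of $X_D$ belong to $\VVV$. So $X_D\dashrightarrow X$ is an open embedding outside the preimage of a closed subset of $Y$ of codimension at least two. Remove from $Y$ these subsets and the pairwise intersections of the critical divisors to obtain $V$. The union $W\subseteq X$ of the parts of the $X_D$ above $V$ has the required properties.
\end{proof}

\section{Critical divisors of large degree}\label{sec:4}

The aim of this section is Theorem~\ref{thm:general}. We begin with the slope systems that will occur.

\begin{construction}\label{constr:label}
Let $\CCC$ be a labelled divisor. Choose an integral divisor $\Theta=\sum M_CC$ of degree $c+1$ on $Y$ and set
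$$
\SSS_C:=
\begin{cases}
\{M_C-1+1/l_i\}, & C=C_i \text{ simple},\\
\{M_C-1+1/l_i,\ M_C-w_i\}, & C=C_i \text{ split},\\
\{M_C\}, & \text{otherwise}.
\end{cases}
$$
Let $\SSS_\infty$ be empty for $m=0$ and $\{v_-\}$ for $m=1$. By Remark~\ref{rem:shift}, the choice of $\Theta$ only amounts to a choice of $t$. If this slope system is ample, we denote the associated Fano variety by $X(\CCC)$.
\end{construction}

\begin{lemma}\label{lem:cox}
The variety $X(\CCC)$ has divisor class group $K(\CCC)$ and Cox ring $R(\CCC)$. The rank of $K(\CCC)$ is $m$ plus the number of split $C_i$.
\end{lemma}

\begin{proof}
Let $T_i$, $U_i$ and $S$ correspond to the first slope of $C_i$, its second slope and $v_-$, respectively. The divisor class group is the group of invariant divisors modulo $\div(t)$ and the $\div(g)$ with $g\in\CC(Y)^*$. The latter identify the pullback of any $C$ with $\deg(C)h$, where $h$ is the pullback of a hyperplane. This gives the first relations of~\eqref{eq:grading}. The part of $\div(t)$ above $C_i$ has the class $(M_{C_i}-w_i)e_ih+w_i\deg(T_i)$, the part above a non-critical $C$ has the class $M_C\deg(C)h$, and $v_-(t)=-1$. Adding up gives the last relation. The relations are independent, as all invertible functions on $X(\CCC)$ are constant, and this gives the rank.

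By~\cite[Thm.~1.2]{HS}, the Cox ring arises from that of $Y$ as follows. One adjoins a variable for each pointwise fixed prime divisor and for each prime divisor above a critical $C_i$. Then one equates $f_i$ with the product of the variables above $C_i$, each raised to its generic isotropy order. The result is $R(\CCC)$.
\end{proof}

For an arbitrary slope system, we define the \emph{width} of $C$ as $w_C:=M_C-m_C$, where $M_C:=\lceil\max\SSS_C\rceil$ and $m_C:=\lfloor\min\SSS_C\rfloor$. It is positive exactly for the critical $C$. Thus $w:=\sum w_C\deg(C)$ is at least $N$. This notation agrees with that of Construction~\ref{constr:label}.

\begin{proposition}\label{prop:normal}
Let $X$ be a canonical Fano variety with maximal orbit quotient~$Y$. Then $w\le 2c+2$. If $w\ge 2c+1$, then $X$ is not terminal and, after possibly inverting the action, $X=X(\CCC)$ holds for a labelled divisor $\CCC$. Moreover, we then have $I=[-1,\xi-1]$ with some $\xi\ge2$, where $\xi=2$ if $w=2c+2$.
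\end{proposition}

\begin{proof}
Proposition~\ref{prop:disc}, applied to $v_\pm$, gives $[-1,1]\subseteq I$. For any slope $\mu=d/l$ we have
$$
\beta_\mu(-1)=1+\frac{d-1}{l}\ \ge\ \lceil\mu\rceil,
\qquad
\beta_\mu(1)=1-\frac{d+1}{l}\ \ge\ -\lfloor\mu\rfloor.
$$
Hence $b_C(-1)\ge M_C$ and $b_C(1)\ge -m_C$, and we obtain
\begin{align*}
0\ \le\ \delta(-1)\ &\le\ n_-:=c+1-\textstyle\sum M_C\deg(C),\\
0\ \le\ \delta(1)\ &\le\ n_+:=c+1+\textstyle\sum m_C\deg(C).
\end{align*}
The integers $n_\pm$ add up to $2c+2-w$. This shows $w\le 2c+2$.

Let $w\ge2c+1$. Then one of $n_\pm$ vanishes, and we may assume $n_-=0$. So $\Theta:=\sum M_CC$ has degree $c+1$, we have $b_C(-1)=M_C$ for all $C$, and $\delta(-1)=0$. By~(F1), the left end point of $I$ is $-1$, and by~(F3), we have $v_+\notin\SSS_\infty$. Thus $v_+$ is exceptional with $a_X(v_+)=1$, and $X$ is not terminal. If $w=2c+2$, then also $\delta(1)=0$, and the right end point of $I$ is $1$.

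We determine $\SSS_C$ for a fixed critical $C$. By Remark~\ref{rem:shift}, we may assume $M_C=1$. Then $b_C(-1)=1$ shows that all slopes in $\SSS_C$ have numerator at most one. The largest slope is positive, hence of the form $1/l$. It is the only positive one: for $l'>l$ we have $\beta_{1/l'}(u)>\beta_{1/l}(u)$ for all $u>-1$, so $1/l'\in\SSS_C$ would contradict~(F2).

Next, $a_X(v_{C,0})\ge1$ provides a point $u_0\in I$ with $b_C(u_0)\le0$. For the slope $1/l$ this means $u_0\ge l-1\ge0$. For any further slope $d'/l'\le 0$ it means $1+d'u_0\ge l'$, which forces $l'=1$ and $d'u_0=0$. So, for $l\ge2$, the set $\SSS_C$ is $\{1/l\}$ or $\{1/l,0\}$. For $l=1$, all slopes $d$ are integers and $\beta_d(u)=-du$. Then~(F2) admits only the largest and the smallest one, so $\SSS_C=\{1,1-w_C\}$. Thus $\SSS$ is as in Construction~\ref{constr:label}.
\end{proof}

From now on we use the coordinate $x:=u+1$ and write $z^+:=\max(z,0)$. Inserting the slopes of Construction~\ref{constr:label} into the definition of $B(u)$ gives
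\begin{equation}\label{eq:B}
B(u)\ =\ x\Delta+\sum_{C_i\text{ split}}w_i\Bigl(\frac{x}{l_i}-1\Bigr)^+C_i\ -\ u\Theta .
\end{equation}
Taking degrees, we see that $\tilde\delta(x):=\delta(x-1)$ is given by
\begin{equation}\label{eq:delta}
\tilde\delta(x)\ =\sum_{C_i\text{ split}}w_ie_i\min\Bigl(1,\frac{x}{l_i}\Bigr)\ -\ \theta x,
\qquad
\theta:=w-c-1-\sigma .
\end{equation}
In particular, $\tilde\delta(0)=0$, and $\tilde\delta(x)=\kappa-\theta x$ as soon as $x\ge l_i$ for all split $C_i$. If $I=[-1,\xi-1]$ with $\xi>0$, then~(F2) says precisely that $l_i<\xi$ holds for all split $C_i$.

\begin{proposition}\label{prop:crit}
Assume that the slope system of $\CCC$ is ample with $I=[-1,\xi-1]$ and $\xi\ge2$. Then $X=X(\CCC)$ is canonical if and only if~\eqref{eq:star} holds for all prime divisors $E$ over $Y$.
\end{proposition}

\begin{proof}
We have $a_X(v_\pm)\ge1$. Fix $E$, write $a:=a_\Delta(E)$ and $\lambda:=\lambda(E)$, and set
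$$
\varphi(x):=ax-\sum_{C_i\text{ split}}w_i\ord_E(C_i)\Bigl(\frac{x}{l_i}-1\Bigr)^+ .
$$
Note that $\varphi(x)=ax$ on $[0,\lambda]$. By~\eqref{eq:B}, we have $a_{B(u)}(E)=\varphi(x)+n_Eu$ with the integer $n_E:=\ord_E(\Theta)-a_Y(E)$. So Proposition~\ref{prop:disc} gives
$$
a_X(v_{E,\,n_E+d/l})\ =\ \max_{0\le x\le\xi}\bigl(l\varphi(x)-d(x-1)\bigr).
$$

Assume $a\lambda\ge1$. For $d\ge1$, the value at $x=0$ is $d\ge 1$. For $d\le0$, the value at $x=\lambda\ge1$ is at least $la\lambda\ge1$. So all $v_{E,\mu}$ have log discrepancy at least one.

Assume $a\lambda<1$. Then $\varphi<1$ on $[0,\lambda]$. If $\lambda<\xi$, then $\lambda=l_i$ for a split $C_i$ with $\ord_E(C_i)\ge1$, and to the right of $\lambda$ the slope of $\varphi$ is at most $a-1/\lambda<0$. So $\varphi<1$ on all of $[0,\xi]$, which means $a_X(v_{E,n_E})<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The two bounds follow from Proposition~\ref{prop:normal} and $N\le w$. Let $X$ be canonical with $N\ge 2c+1$, and write $X=X(\CCC)$ with $I=[-1,\xi-1]$ as in that proposition. Then~\eqref{eq:star} holds by Proposition~\ref{prop:crit}. For simple $C_i$, the choice $E=C_i$ gives $l_i\le\xi$. For split $C_i$, we have $l_i<\xi$ by~(F2). If $\xi=2$, then all simple exponents are thus two and all split exponents are one. For such exponents we have $\sigma=(w-\kappa)/2$ and hence
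\begin{equation}\label{eq:two}
\tilde\delta(2)\ =\ \kappa-2\theta\ =\ 2c+2-w.
\end{equation}

\emph{Case $m=1$.} Then $\xi=2$. Condition~(F3) and~\eqref{eq:two} give $w=2c+1$. We arrive at type~(b).

\emph{Case $m=0$, $w=2c+2$.} Then $\xi=2$. As $\tilde\delta$ vanishes at $0$ and $2$ and is positive in between, it is not linear. So $\kappa>0$, and we arrive at type~(c).

\emph{Case $m=0$, $w=2c+1$.} Then $\theta=c-\sigma$. Near $\xi$ we have $\tilde\delta(x)=\kappa-\theta x$. This function vanishes at $\xi$ and is positive to the left of $\xi$. So $\theta>0$ and $\xi=\kappa/\theta$, and we arrive at type~(a).

Conversely, let $\CCC$ be of one of the three types and satisfy~\eqref{eq:star}. In type~(a) we have $\xi\ge2$, because either some $C_i$ is simple or $\xi=(2c+1)/c$. In types~(a) and~(c) we have $\theta>0$ and $\tilde\delta(x)=\theta(\xi-x)$ near $\xi$; for~(c), use~\eqref{eq:two}. In type~(b) we have $\tilde\delta(2)=1$. As $\tilde\delta$ is concave with $\tilde\delta(0)=0$, in each case $I=[-1,\xi-1]$ and the slope system is ample. By Proposition~\ref{prop:crit} and Lemma~\ref{lem:cox}, the Fano variety $X(\CCC)$ is canonical and has the stated Cox ring.

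For sharpness, first take $2c+2$ split hyperplanes of exponent and width one, and $m=0$. This is of type~(c), and~\eqref{eq:star} holds because $\Delta=0$. Secondly, take $2c$ distinct hyperplanes, half of them with $\SSS_C=\{0,1\}$ and half with $\SSS_C=\{-1,0\}$. Let all other $\SSS_C$ be $\{0\}$ and $\SSS_\infty=\emptyset$. Then $\delta(u)=c+1-c|u|$, the system is ample, and $a_X(v_\pm)=(c+1)/c>1$. From $B(0)=0$ we get $a_X(v_{E,d/l})\ge l\,a_Y(E)$. This exceeds one unless $l=1$ and $E=C$ lies on $Y$. Finally, for an integer $d\notin\SSS_C$, the function $1-b_C(u)-du$ takes values greater than one near $u=0$. So this variety is terminal with $N=2c$.
\end{proof}

For arrangement varieties of any dimension, condition~\eqref{eq:star} is a finite combinatorial test.

\begin{lemma}\label{lem:flats}
Let all $C_i$ be hyperplanes. For a non-empty intersection $F$ of some of the $C_i$, let $\lambda_F$ be the minimum of $\xi$ and the exponents of the split $C_i\supseteq F$. Then~\eqref{eq:star} holds for all $E$ if and only if every such $F$ satisfies
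$$
a_F:=\operatorname{codim}(F)-\sum_{C_i\supseteq F}\Bigl(1-\frac1{l_i}\Bigr)\ \ge\ \frac1{\lambda_F}.
$$
\end{lemma}

\begin{proof}
Blowing up all $F$ in the order of increasing dimension yields a smooth model with a simple normal crossing divisor $\sum E_F$, where $E_F$ has centre $F$; see~\cite{DP}. We have $a_\Delta(E_F)=a_F$ and $\lambda(E_F)=\lambda_F$, so the inequalities are necessary. Assume that they hold. As the pair formed by the model and $\sum E_F$ is log canonical, every $E$ satisfies $a_\Delta(E)\ge\sum a_F\ord_E(E_F)$. If the centre of $E$ lies in no $C_i$, then $a_\Delta(E)\ge1$. Otherwise, let $F$ be the smallest intersection containing the centre. Then $\ord_E(E_F)\ge1$ and $\lambda(E)=\lambda_F$, and~\eqref{eq:star} follows.
\end{proof}

\section{Honestly special arrangement threefolds}\label{sec:5}

Here we read off from the critical lines whether a Fano arrangement threefold is honestly special, and we show that these lines are invariants of the abstract variety. Only $\CC^*$-actions need to be considered. Indeed, arrangement varieties of complexity at most one are general, and for the trivial torus the only Fano arrangement threefold is $\PP_3$.

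Call a line arrangement \emph{decomposable} if some point lies on all its lines with at most one exception. An indecomposable arrangement contains four lines in general position. This is clear if no three lines are concurrent. Otherwise, take a point $p$ on at least three lines, two lines $L,L'$ missing $p$, and two lines through $p$ missing $L\cap L'$.

\begin{proposition}\label{prop:honest}
Let $X$ be a Fano threefold with maximal orbit quotient $\PP_2$, whose critical curves are lines.
\begin{enumerate}
\item[(i)] If the critical lines form an indecomposable arrangement, then $\TT$ is a maximal torus of $\Aut(X)$. In this case, the variety $X$ determines its slope system up to $\Aut(\PP_2)$ and the operations of Remark~\ref{rem:shift}.
\item[(ii)] $X$ is honestly special if and only if the critical lines form an indecomposable arrangement and three of them are concurrent. In this case $N\ge5$.
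\end{enumerate}
\end{proposition}

\begin{proof}
We prove~(i). Consider an isomorphism between two threefolds with maximal orbit quotient $\PP_2$ which is equivariant up to inverting the action. It induces a birational self-map of $\PP_2$ that permutes the valuations $\ord_C$ of the curves $C\subseteq\PP_2$. Such a map is an automorphism. Moreover, the isomorphism sends $t$ to some $gt^{\pm1}$ with $g\in\CC(\PP_2)^*$. So the two slope systems agree up to the stated operations.

In particular, a torus $\TT'\subseteq\Aut(X)$ containing $\TT$ acts on $\PP_2$ and permutes the critical lines. As four of them are in general position, it acts through a finite group and hence trivially. So $\CC(X)^{\TT'}$ has transcendence degree two, and $\TT'=\TT$. Since $X$ is Fano, $\Aut(X)$ is a linear algebraic group, and its maximal tori are conjugate. Therefore every non-trivial effective torus action on $X$ is conjugate to the given one or its inverse. This proves~(i).

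We turn to~(ii). In the indecomposable case, (i) shows that some torus action makes $X$ a general arrangement variety if and only if the given critical lines are in general position. In the decomposable case, choose a point $p$ and a line $L\not\ni p$ such that every critical line contains $p$ or equals $L$. By Remark~\ref{rem:shift}, we may assume $\SSS_C=\{0\}$ for all non-critical $C\ne L$. Consider the one-dimensional torus in $\Aut(\PP_2)$ which fixes $p$ and all points of $L$, and let it act on $\CC(\PP_2)(t)$ fixing $t$. It preserves the slope system and thus acts on the anticanonical ring. So $X$ is a rational variety with a torus action of complexity one, and therefore a general arrangement variety~\cite{HHW}. Finally, an arrangement of at most four lines with three concurrent ones is decomposable.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:6}

We evaluate Theorem~\ref{thm:general} for lines in $\PP_2$, count the families and then compare the result with the list of~\cite{HW}.

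\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:honest} and Theorem~\ref{thm:general}, the threefolds in question are the $X(\CCC)$, where $\CCC$ is a labelled arrangement of type (a), (b) or~(c) satisfying condition~(ii) of the theorem and~\eqref{eq:star}. The operations of Remark~\ref{rem:shift} preserve $|\SSS_\infty|$ as well as the cardinality, the denominators and the width of each $\SSS_C$. So Proposition~\ref{prop:honest}~(i) gives the statement on isomorphisms.

\medskip\noindent
\emph{The labels.}
Type~(b) is No.~9. Type~(c) is No.~10 for $N=5$ and No.~11 for $N=6$. In type~(a) we have $\kappa=s$ and $\xi=s/(2-\sigma)\ge 2$, hence $s\ge1$. The case $s=5$ is No.~1. For $s\le4$, let $q$ be the largest simple exponent. Then $\sigma\le(4-s)/2+1/q$, and $q\le\xi$ gives
$$
s\ \ge\ q(2-\sigma)\ \ge\ \frac{qs}{2}-1 .
$$
So $q\le 2+2/s$, and equality forces the other simple exponents to be two. For $s=4,3,2$ we obtain Nos.~2 to~5. Let $s=1$. Then $q=2$ is excluded by $\sigma<2$, and $q=4$ gives No.~7. For $q=3$ we need $\sigma\ge5/3$, which leaves Nos.~6 and~8. The values of $\xi$ for Nos.~1 to~8 are
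$$
\tfrac52,\quad \tfrac83,\quad 3,\quad 4,\quad 3,\quad 6,\quad 4,\quad 3 .
$$
In each case, the simple exponents are at most $\xi$, and the split exponents may be any positive integers less than $\xi$. This is condition~(i).

\medskip\noindent
\emph{The incidences.}
We apply Lemma~\ref{lem:flats}. For a line $F=C_i$ we have $a_F=1/l_i$ and $\lambda_F\ge l_i$. For a double point $F=C_i\cap C_j$ we have $a_F=1/l_i+1/l_j$ and $\lambda_F\ge\min(l_i,l_j)$. So these impose no condition. For a triple point on $C_1,C_2,C_3$, the condition is
$$
\frac1{l_1}+\frac1{l_2}+\frac1{l_3}-1\ \ge\ \frac1{\lambda_F}.
$$
It holds in each of the three situations listed in~(iii). Conversely, assume that it holds. If one of the lines is split, let $C_3$ be a split one of least exponent. Then $\lambda_F=l_3$ and thus $1/l_1+1/l_2\ge1$. If $l_1$ or $l_2$ equals one, then that line is split, and $l_3=1$ follows. Otherwise $l_1=l_2=2$, and either $l_3\le2$ or both $C_1$ and $C_2$ are simple. If all three lines are simple, then the only triple in the table not covered by~(iii) is $(2,3,3)$ in No.~8, which fails because $1/6<1/3$.

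By~(ii), points of higher multiplicity occur only in No.~11, and they are quadruple points. If $k$ of the four lines are simple, then $a_F=2-k/2$, and $\lambda_F=1$ unless $k=4$. So the condition is $k\le2$. Altogether, \eqref{eq:star} is equivalent to~(iii).

\medskip\noindent
\emph{The families with five lines.}
There is either one triple point, or there are two triple points on a common line. In the first case, a family is given by the three labels at the triple point. In the second case, it is given by the label of the common line and a partition of the other four labels into two pairs. If all exponents are at most two, then~(iii) is void, and the numbers depend only on how often the distinct labels occur:
$$
\begin{array}{l|ccccc}
\text{multiplicities of the labels} & (5) & (4,1) & (3,2) & (3,1,1) & (2,2,1)\\
\hline
\text{one triple point} & 1&2&3&4&5\\
\text{two triple points} & 1&2&3&4&6
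\end{array}
$$
This gives $2+4+6+6+4+2=24$ families for each of Nos.~1 and~9, and $4+8+11+8+4=35$ for each of Nos.~2 and~10. It gives $6+11+11+6=34$ families for No.~3, and $6+8+6=20$ for the part of No.~4 with exponents at most two.

For the remaining labels, write $l$ for a simple and $\bar l$ for a split line of exponent $l$. In the second row below, $(p,q)$ stands for $(\bar3,\bar1)$ or $(\bar3,\bar2)$ in No.~4, for $(3,\bar b)$ in No.~6 and for $(4,\bar b)$ in No.~7. The last two columns count the families with one and with two triple points.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|c|c}
\text{No.} & \text{labels} & \text{triples allowed by (iii)} & \text{one} & \text{two}\\
\hline
4 & 2,2,2,\bar3,\bar3 & 222,\ 22\bar3 & 2 & 1\\
4,6,7 & 2,2,2,p,q & 222,\ 22p,\ 22q & 3 & 1\\
5 & 2,2,3,\bar1,\bar1 & 223,\ 22\bar1,\ 2\bar1\bar1,\ 3\bar1\bar1 & 4 & 3\\
5 & 2,2,3,\bar1,\bar2 & 223,\ 22\bar1,\ 22\bar2,\ 2\bar1\bar2 & 4 & 1\\
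5 & 2,2,3,\bar2,\bar2 & 223,\ 22\bar2,\ 2\bar2\bar2 & 3 & 1\\
8 & 2,2,3,3,\bar b & 223,\ 22\bar b & 2 & 0
\end{array}
$$
So No.~4 has $20+3+2\cdot4=31$ families, and No.~5 has $7+5+4=16$. For Nos.~6, 7 and~8 we get $5\cdot4$, $3\cdot4$ and $2\cdot2$ families.

\medskip\noindent
\emph{The families with six lines.}
Number the lines by $1,\ldots,6$, and denote a point of multiplicity at least three by the lines through it. Two such points share at most one line. Hence a quadruple point leaves room for at most one triple point, and two triple points without a common line leave room for no further one. Three triple points must be $123$, $145$, $246$ up to renumbering, and then only $356$ can be added. This leaves the seven incidence types below, each of which is realized by choosing the lines one after another. We count the ways to declare lines simple or split, up to symmetry, subject to~(iii) and $s\ge1$:
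$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
\text{multiple points} & \text{families}\\
\hline
123 & 4\cdot4-1=15\\
123,\ 456 & \binom52-1=9\\
123,\ 145 & 2\cdot2\cdot\binom42-1=23\\
123,\ 145,\ 246 & \binom63-1=19\\
123,\ 145,\ 246,\ 356 & 11-1=10\\
1234 & 3\cdot3=9\\
1234,\ 156 & (3+2)\cdot3=15
\end{array}
$$
In the fourth row, the symmetries are the permutations of the ordered pairs $(1,6)$, $(2,5)$, $(4,3)$, each of which has four labellings. In the fifth row, the lines are the edges of the complete graph on the four triple points, and there are eleven graphs on four vertices. The sum is $100$. Together with the $235$ families with five lines, we obtain $335$ families.

\medskip\noindent
\emph{The degrees.}
We have $(-K_X)^3=3\int_0^\xi\tilde\delta(x)^2dx$. If $m=0$ and all split exponents equal $b$, then by~\eqref{eq:delta} the graph of $\tilde\delta$ bounds a triangle of base $\xi$ and height $\kappa(1-b/\xi)$. So the degree is $\kappa^2(\xi-b)^2/\xi$. In Nos.~1 to~8, the function $\tilde\delta$ does not increase when a split exponent grows, so the extreme degrees are of this form. In Nos.~10 and~11 the degree is $\kappa^2/2$ with $\kappa=s+1$ and $\kappa=s$, respectively. In No.~9, the values $0$, $(s+1)/2$, $1$ of $\tilde\delta$ at $x=0,1,2$ give the degree $1+(s+1)(s+2)/2$. This yields the intervals of the table, and their end points are attained.
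\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
The non-trivial finite generic isotropy orders are among the $l_i$, and $\Cl(X)$ has rank $s+m$ by Lemma~\ref{lem:cox}. By the count above, every choice of labels in the table occurs. So the bounds and their sharpness can be read off from the table. The last claim is part of Theorem~\ref{thm:general}.
\end{proof}

\begin{remark}
Lines and double points impose no condition in the above proof. So the canonical Fano threefolds with maximal orbit quotient $\PP_2$ and at least five critical lines in general position are the $X(\CCC)$ with $\CCC$ in general position and labelled as in the table. The eleven rows contribute $6+5+4+6+3+5+3+2+6+5+6=51$ families.
\end{remark}

\begin{example}\label{ex:run2}
The threefold of Example~\ref{ex:run} belongs to No.~4, with both split exponents equal to two. Its divisor class group is $\ZZ^2\times(\ZZ/2\ZZ)^2$. Eliminating $y_0,y_1,y_2$, we obtain its Cox ring and the degrees of the generators:
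$$
\frac{\CC[T_1,\ldots,T_5,U_4,U_5]}{\bangle{T_1^2+T_2^2-T_4^2U_4,\ T_1^2+T_3^2-T_5^2U_5}},
\qquad
\left[\begin{array}{ccccccc}
1&1&1&1&0&0&2\\
1&1&1&0&1&2&0\\
\bar0&\bar1&\bar0&\bar0&\bar1&\bar0&\bar0\\
\bar0&\bar0&\bar1&\bar0&\bar1&\bar0&\bar0
\end{array}\right].
$$
\end{example}

\begin{remark}\label{rem:compare}
In the proof of~\cite[Thm.~1.1]{HW}, the Picard number is taken to be the rank of $\Cl(X)$. The hypotheses of that theorem then select $38$ of our families: $20$ from No.~4, $6$ from No.~9 and $12$ from No.~10. Comparing relations and degree matrices gives the following correspondence.
$$
\begin{array}{l|c|l}
\text{labels} & \text{families} & \text{entries in \cite{HW}}\\
\hline
\text{No.~9},\ s=0 & 2 & 1,2\\
\text{No.~9},\ s=1 & 4 & 26\text{--}30\\
\text{No.~10},\ s=1 & 4 & 3\text{--}6\\
\text{No.~10},\ s=2 & 8 & 8,10,16,20\text{--}25,32,33,37,39\\
\text{No.~4 with } \bar1,\bar1 & 6 & 7,9,11,14,18,19,31,34,35,38\\
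\text{No.~4 with } \bar1,\bar2 \text{ or } \bar2,\bar2 & 14 & \text{none}
\end{array}
$$
The last $14$ families, which include Example~\ref{ex:run2}, involve a monomial $T_i^2U_i$. Such monomials are compatible with isotropy order two but are left out in~\cite[Rem.~7.2]{HW}. In the remaining entries 12, 13, 15, 17, 36 and~40, the first row of the degree matrix forces two columns of the defining matrix $P$ to coincide, which~\cite[Constr.~2.7]{HW} does not permit.
\end{remark}

\end{document}
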